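\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of the Kiriki--Soma theorem]
{A short proof of the Kiriki--Soma theorem on wandering domains with historic behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kiriki and Soma proved that diffeomorphisms having a contracting wandering domain
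with historic behavior are dense in every Newhouse open set of $C^r$ surface
diffeomorphisms, $2\le r<\infty$. We give a short proof, which also covers
$r=\infty$. It starts from the definition of a persistent tangency and uses only
textbook results. It involves no thickness, renormalization, linearization or
distortion estimates, and the tangencies need not be quadratic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historic behavior and wandering domains}
Let $g$ be a diffeomorphism of a closed manifold. Following Ruelle \cite{R01}, the
forward orbit of a point $z$ is said to have \emph{historic behavior} if the
measures
\[
\frac1t\sum_{k=0}^{t-1}\delta_{g^k(z)}
\]
have no weak limit as $t\to\infty$. Such orbits fill an open set in Bowen's example
of an attracting heteroclinic loop \cite{T94}, but a small perturbation destroys the
loop. Takens' last problem \cite{T08} asks for persistent classes of smooth systems
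in which they occupy a set of positive Lebesgue measure.

Colli and Vargas \cite{CV01} found open sets of such orbits, in the form of
wandering domains, by perturbing an affine thick horseshoe with tangencies. Kiriki
and Soma \cite{KS17} showed that this happens densely in every Newhouse open set.
Their proof creates a very thick basic set by H\'enon-like renormalization. It then
extracts an infinite sequence of linked pairs of bridges by the Gap Lemma and bounded
distortion, and controls a chain of rectangles by linearizing coordinates and
invariant foliations. This construction was developed further in
\cite{KNS22,KLNSV25,KLNS26}. Berger and Biebler \cite{BB23} gave a second proof,
which works in five-parameter families and reaches the $C^\infty$ and analytic
categories. It rests on implicit representations of hyperbolic maps and on a composed
H\'enon-like renormalization. The purpose of this paper is to prove the theorem of
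Kiriki and Soma without these tools.

\subsection{Main result}
Let $M$ be a closed surface, and let $r\ge2$ be an integer or $\infty$. A
\emph{basic set} of $f\in\Diff^r(M)$ is a compact, transitive, locally maximal
hyperbolic set $\Lambda$ in which periodic points are dense. It has a
\emph{homoclinic tangency} if $W^u(a)$ and $W^s(b)$ are tangent at some point, for
some $a,b\in\Lambda$. The tangency is \emph{persistent} if the continuation
$\Lambda_g$ has a homoclinic tangency for every $g$ in a $C^r$ neighborhood of $f$. A
saddle $p$ of period $q$ is \emph{dissipative} if $|\det Df^q(p)|<1$.

We call an open set $\cN\subset\Diff^r(M)$ a \emph{Newhouse open set} if each element
of a dense subset of $\cN$ has a basic set which contains a dissipative periodic
saddle and has a persistent tangency. The Newhouse open sets of \cite{KS17} have this
property by definition, and their existence is Newhouse's theorem \cite{N79}.

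A non-empty connected open set $D\subset M$ is a \emph{wandering domain} of $g$ if the
sets $g^t(D)$, $t\ge0$, are pairwise disjoint and
$\omega(D,g)=\bigcup_{z\in D}\omega(z,g)$ is not a single periodic orbit. It is
\emph{contracting} if $\diam g^t(D)\to0$ as $t\to\infty$.

\begin{maintheorem}\label{thmA}
Let $\cN\subset\Diff^r(M)$ be a Newhouse open set, $2\le r\le\infty$. Every $g$ in a
dense subset of $\cN$ has a contracting wandering domain $D$ and a basic set
$\Lambda$, not reduced to a periodic orbit, such that for all $z\in D$
\begin{enumerate}[\rm(1)]
\item $\omega(z,g)$ contains $\Lambda$;
\item the forward orbit of $z$ has historic behavior.
\end{enumerate}
\end{maintheorem}

For $r<\infty$ this contains \cite[Theorem A]{KS17}, and for $r=\infty$ it was first
obtained in \cite{BB23}. What is new is the proof, on which we make three comments.
\begin{itemize}
\item (Borrowed ideas) The general plan is that of \cite{CV01,KS17}: join a sequence
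of tangencies by long orbit segments, close the gaps by local perturbations, and trap
rectangles along the resulting chain. Spending most of the time near a dissipative
saddle is also taken from \cite{KS17}. Using finitely many tangencies in rotation,
with segments of geometrically growing length, is an idea of \cite{BB23}.
Lemma~\ref{lem.bvp} is a form of Shilnikov's boundary value problem \cite{Sh67}.
Studying tangencies through a lift of the dynamics to tangent directions is a known
device; see for example \cite{WZ09,BR17}.
\item (Simplifications) There are two. First, a connectedness argument shows that any
persistent tangency splits into two (Lemma~\ref{lem.split}). This replaces all work
with thickness. Second, we shadow in the tangent bundle (Lemma~\ref{lem.connect}),
which makes the derivatives of the return maps essentially triangular with small
diagonal entries. After that, Taylor's formula with the crudest bounds is enough.
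\item (Limitations) We use bump functions and a large number of tangencies, so we do
not recover the analytic or five-parameter statements of \cite{BB23}.
\end{itemize}

\section{Outline of the proof}

\subsection{From one tangency to many}
By Baire's theorem we may assume that the persistent tangency occurs in a fixed disc
$B$, which the orbit of tangency visits only once (Section~\ref{sec.prelim}). From
then on we keep a diffeomorphism $f$ fixed and consider only the maps $g=h\circ f$
with $h$ supported in $\overline B$. For any $N$ we find $N$ disjoint compact subsets
of $B$, each of which contains a tangency for every $h$ in a common open set
(Section~\ref{sec.split}).

\subsection{Connecting and correcting}
A tangency is a non-zero vector whose length tends to zero under both forward and
backward iteration. Any two tangencies can be joined by an orbit segment of the
tangent map, of length comparable to $n$ and with errors $e^{-\gamma n}$ at the two
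ends. We can arrange that both the vector and area are contracted along the segment
(Section~\ref{sec.connect}).

We take $n=n_i\approx\beta^i$, visit the $N$ sets in rotation, and remove the error at
the $i$-th junction by a small affine change of $h$ (Section~\ref{sec.chain}). This
junction is not disturbed again until step $i+N$. The corrections then have size about
$e^{-\gamma\beta^Nn_i}$, which is negligible if $N$ is large.

\subsection{Wandering domains}
If $\beta$ is close to $1$, the contraction along the $i$-th segment sends a tiny
rectangle into the next one (Section~\ref{sec.wd}). Each segment takes up a definite
fraction of the time elapsed so far, and a definite fraction of it follows a periodic
orbit of our choice. This gives both assertions of Theorem~\ref{thmA}.

\section{Preliminaries}\label{sec.prelim}

Fix a Riemannian metric on $M$, with distance $d$. We write $\pi:TM\to M$ for the
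projection and $Tf:TM\to TM$ for the tangent map of $f$. A vector $v$ is \emph{based}
at $\pi v$, its length is $|v|$, and its scalar multiples have the same base point.

\subsection{Basic sets}
We use the following standard properties of a basic set $\Lambda$ of $f$ containing a
saddle; see \cite[Chapters 6 and 18]{KH95}.
\begin{enumerate}[(H1)]
\item For $b\in\Lambda$, the set $W^s(b)=\{z: d(f^kz,f^kb)\to0\text{ as }k\to\infty\}$
is an immersed $C^r$ curve. A vector $v$ based on it is tangent to it if and only if
$|Tf^kv|\to0$. Both convergences are exponential. The same holds for $W^u$ and
$f^{-1}$. Local stable and unstable manifolds vary continuously, and $\Lambda$ has
local product structure.
\item The continuation $\Lambda_g$ is a basic set conjugate to $\Lambda$ and varies
continuously with $g$. If $g$ is close to $f$ and equals $f$ near $\Lambda$, then
$\Lambda_g=\Lambda$.
\item There are $\kappa_0<1$ and a continuous norm on $T_\Lambda M=E^s\oplus E^u$ in
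which $Df|E^s$ and $Df^{-1}|E^u$ have norm at most $\kappa_0$.
\item For every $\varepsilon>0$ there is $T$ such that any finite list of orbit
segments in $\Lambda$ is $\varepsilon$-shadowed, in the given order, by one orbit in
$\Lambda$, with at most $T$ iterates between consecutive segments. (This follows from
transitivity and the shadowing lemma.)
\end{enumerate}
The next fact is also well known.

\begin{lemma}\label{lem.cantor}
If $\Lambda$ has a homoclinic tangency, then $\Lambda$ is totally disconnected.
\end{lemma}

\begin{proof}
Suppose it is not. By local product structure $\Lambda$ contains an arc $I$ of a stable
or unstable manifold, say unstable. Points with $\omega$-limit set $\Lambda$ are dense
in $\Lambda$. Sliding one of them along its local stable manifold, we find such a point
$\eta$ in the interior of $I$. For large $k$ we have
$W^u_{\rm loc}(f^k\eta)\subset f^k(I)\subset\Lambda$, so by continuity $\Lambda$
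contains all of its unstable manifolds. Thus every homoclinic point lies in $\Lambda$,
where $E^s$ and $E^u$ are transverse, a contradiction.
\end{proof}

\subsection{Localization of the tangency}
Let $\cO$ be a non-empty open subset of $\cN$. We have to find one $g\in\cO$ as in
Theorem~\ref{thmA}. After shrinking $\cO$, we have a continuation $\Lambda_g$,
$g\in\cO$, which always contains a dissipative periodic saddle and has a homoclinic
tangency. By the Kupka--Smale theorem, $\Lambda_g$ is not a single periodic orbit.

By a \emph{disc} $B\subset M$ we mean the open unit disc of a smooth chart with range
$\R^2$, and $\theta B$ is the concentric disc of radius $\theta$. Given $B$, let $\cE$
be the space of $C^r$ maps $\varphi:\R^2\to\R^2$ which vanish outside $B$, with the
$C^r$ topology. For small $\varphi\in\cE$, let $h_\varphi$ be the diffeomorphism of $M$
equal to $\mathrm{id}+\varphi$ on $B$ and to the identity elsewhere.

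\begin{lemma}[Localization Lemma]\label{lem.local}
There exist $f\in\cO$, a disc $B$ whose closure misses $\Lambda=\Lambda_f$, a number
$R$, compact sets $V^s,V^u$ of non-zero vectors based in $B$, and a $C^2$-bounded open
neighborhood $H$ of $0$ in $\cE$ with the following properties.
\begin{enumerate}[\rm(1)]
\item For each $v\in V^s$ there is $b\in\Lambda$ such that
\begin{equation}\label{eq.decay}
d(f^k\pi v,f^kb)+|Tf^kv|\le Re^{-k/R}\qquad\text{for all }k\ge1,
\end{equation}
and $f^k\pi v\notin\overline B$ for all $k\ge1$. The same holds for $V^u$ with $f^{-1}$
in place of $f$.
\item For each $\varphi\in H$ we have $h_\varphi\circ f\in\cO$ and
$Th_\varphi(V^u)\cap V^s\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\cO$ and $R\in\mathbb N$, let $S_R(g)$ be the compact set of vectors which
satisfy \eqref{eq.decay}, with $g$ in place of $f$, for some $b\in\Lambda_g$. Define
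$U_R(g)$ in the same way using $g^{-1}$. Take a countable family of discs such that
each point of $M$ lies in $\frac12B$ for arbitrarily small members $B$. For a pair
$(R,B)$ consider two conditions on $g$:
\begin{enumerate}[(i)]
\item $\dist(\overline B,\Lambda_g)>Re^{-R}$, and
$g^k(\overline B)\cap\overline B=\emptyset$ for $1\le k\le R^2$;
\item $S_R(g)\cap U_R(g)$ contains a unit vector based in $\frac12\overline B$.
\end{enumerate}
The first is open and the second is closed in $\cO$. Under (i), a vector of $S_R(g)$
based in $\overline B$ never returns over $\overline B$ in the future, and one of
$U_R(g)$ never does so in the past.

Each $g\in\cO$ satisfies (i) and (ii) for some pair. Indeed, by (H1) a unit vector
tangent to both manifolds at a point $z$ of tangency lies in $S_R(g)\cap U_R(g)$ for
all large $R$. Hyperbolicity gives $z\notin\Lambda_g$. As the orbit of $z$ tends to
$\Lambda_g$, the point $z$ is not periodic. So we can take $R$ large and then $B$
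small around $z$.

By Baire's theorem, the set of $g$ satisfying (i) and (ii) is somewhere dense for some
pair $(R,B)$. Being locally closed, it contains a non-empty open set $\cO'$. Take
$f\in\cO'$ and put
\[
V^s=\{v\in S_R(f):\pi v\in\tfrac12\overline B,\ |v|=1\},\qquad
V^u=\{u\in U_R(f):\pi u\in\tfrac34\overline B,\ \tfrac12\le|u|\le2\}.
\]
Then (1) holds. If $\varphi$ is small, then $g=h_\varphi\circ f$ lies in $\cO'$, and
$\Lambda_g=\Lambda$ by (H2). Let $v$ be given by (ii) for $g$, and put
$u=Th_\varphi^{-1}v$. The $g$-orbit of $\pi v$ meets $\overline B$ only once, so
$Tg^kv=Tf^kv$ and $Tg^{-k}v=Tf^{-k}u$ for $k\ge1$. Hence $v\in V^s$ and, for small
$\varphi$, $u\in V^u$. This proves (2).
\end{proof}

The objects given by Lemma~\ref{lem.local} are fixed for the rest of the paper, and so
is a dissipative periodic saddle $p\in\Lambda$. We identify $TB$ with $B\times\R^2$ and
write $\|v-w\|$ for the Euclidean distance there. It measures both base points and
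vector parts.

\section{Splitting property of persistent tangencies}\label{sec.split}

A \emph{tangency of} $\varphi\in H$ is a vector $u\in V^u$ with $Th_\varphi(u)\in V^s$.
Whether $u$ is a tangency depends only on the germ of $\varphi$ at $\pi u$. A compact
set $K\subset B$ is \emph{persistent on} a non-empty open set $H'\subset H$ if every
$\varphi\in H'$ has a tangency based in $K$. Thus $\pi(V^u)$ is persistent on $H$.

\begin{lemma}[Splitting Lemma]\label{lem.split}
If $K$ is persistent on $H'$, then $K$ contains two disjoint compact sets which are
both persistent on some non-empty open subset of $H'$.
\end{lemma}

\begin{proof}
We may assume that $H'$ is convex. For compact sets $\cA\subset V^u\cap\pi^{-1}(K)$ and
$\cB\subset V^s$, the set
\[
P(\cA,\cB)=\{\varphi\in H':Th_\varphi(\cA)\cap\cB\neq\emptyset\}
\]
is closed in $H'$. The largest pair $(\cA,\cB)$ satisfies $P(\cA,\cB)=H'$, and by
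compactness this equality passes to nested intersections. By Zorn's lemma there is a
minimal pair with $P(\cA,\cB)=H'$. We fix it.

\smallskip
\emph{Step 1: one of $\pi(\cA)$, $\pi(\cB)$ is disconnected.}
Suppose that both are connected. By Lemma~\ref{lem.cantor}, $\Lambda$ has neighborhoods
which are disjoint unions of arbitrarily small open sets. By \eqref{eq.decay}, such a
neighborhood contains the connected set $f^k\pi(\cB)$ for all large $k$. Hence
$\diam f^k\pi(\cB)\to0$. It follows from (H1) that all vectors of $\cB$ are tangent to
a single stable manifold $W^s(b)$. In the same way, all vectors of $\cA$ are tangent to
a single $W^u(a)$.

Fix $\varphi\in H'$. By Sard's theorem, the $C^1$ map
\[
(W^u(a)\cap B)\times(W^s(b)\cap B)\longrightarrow\R^2,\qquad (x,y)\longmapsto y-h_\varphi(x),
\]
between two-dimensional manifolds has arbitrarily small regular values $c$. For such
$c$, the map $h_\varphi+c$ sends $W^u(a)\cap B$ to a curve transverse to
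$W^s(b)\cap B$. If $c$ is small, some element of $H'$ equals $\varphi+c$ near $K$. This
element is not in $P(\cA,\cB)$, a contradiction.

\smallskip
\emph{Step 2: both halves are persistent near one parameter.}
Divide the disconnected set into two disjoint non-empty compact sets, divide $\cA$ or
$\cB$ accordingly, and leave the other one unchanged. This gives two smaller pairs
$(\cA_j,\cB_j)$, $j=1,2$. The closed sets $P_j=P(\cA_j,\cB_j)$ cover $H'$, and by
minimality neither is all of $H'$. Thus $\Int P_1\supset H'\setminus P_2$ is non-empty,
and so is $\Int P_2$. A point outside the closure of $\Int P_1$ has a neighborhood
contained in $P_2$. So the closures of $\Int P_1$ and $\Int P_2$ cover $H'$. Since $H'$
is connected, they have a common point $\varphi_0\in H'$.

\smallskip
\emph{Step 3: gluing.}
Put $Z_j(\varphi)=\pi\bigl(\cA_j\cap Th_\varphi^{-1}(\cB_j)\bigr)$. The compact sets
$Z_1(\varphi_0)$ and $Z_2(\varphi_0)$ are disjoint by construction. Choose disjoint
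compact neighborhoods $K_1,K_2$ of them in $K$, and a smooth function $\chi$ equal to
$1$ near $K_1$ and to $0$ near $K_2$. By compactness, $Z_j(\varphi)\subset K_j$ for all
$\varphi$ near $\varphi_0$. Take $\varphi_j\in\Int P_j$ very close to $\varphi_0$ and put
\[
\varphi_*=\chi\varphi_1+(1-\chi)\varphi_2 .
\]
Then $\varphi_*$ is close to $\varphi_0$, so it lies in $H'$. For every small
$\psi\in\cE$, the map $\varphi_j+\psi$ has a tangency based in $K_j$, and it agrees with
$\varphi_*+\psi$ near $K_j$. Therefore $K_1$ and $K_2$ are both persistent on a
neighborhood of $\varphi_*$.
\end{proof}

Persistence on an open set passes to its non-empty open subsets, so induction gives the
following.

\begin{corollary}\label{cor.many}
For every $N$ there are pairwise disjoint compact sets $K_1,\dots,K_N\subset B$ which
are persistent on a common non-empty open set $H'\subset H$.
\end{corollary}

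\section{Connecting segments in the tangent bundle}\label{sec.connect}

In this section we write $F=Tf$. Distances in $TM$ refer to any fixed Riemannian
metric. The letter $C$ denotes constants which depend only on the objects already
fixed.

\subsection{A boundary value problem}
For $\xi\in\Lambda$, choose unit vectors $e^s_\xi\in E^s_\xi$ and $e^u_\xi\in E^u_\xi$
for the norm of (H3), and take the chart
$x=(x_1,x_2)\mapsto\exp_\xi(x_1e^s_\xi+x_2e^u_\xi)$. It induces coordinates $(S,U)$ on
$TM$, where $S=(x_1,\dot x_1)$ and $U=(x_2,\dot x_2)$. We use the maximum norm in these
coordinates. Let $Q_\xi\subset TM$ be the cube $\{|S|,|U|\le\delta\}$.

In the charts at $\xi$ and $f\xi$ we have $f(x)=(\lambda_\xi x_1,\sigma_\xi x_2)+q_\xi(x)$,
where $|\lambda_\xi|,|\sigma_\xi|^{-1}\le\kappa_0$, $q_\xi(0)=0$, $Dq_\xi(0)=0$, and
$D^2q_\xi$ is uniformly bounded. Hence
\[
F(S,U)=\bigl(\lambda_\xi S+G^s_\xi(S,U),\ \sigma_\xi U+G^u_\xi(S,U)\bigr).
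\]
The remainder consists of the components of $q_\xi(x)$ and $Dq_\xi(x)\dot x$. It
vanishes at the origin, and its Lipschitz constant on $Q_\xi$ is at most
$\varepsilon_0$, where $\varepsilon_0=O(\delta)$ uniformly in $\xi$. Fix
$\kappa\in(\kappa_0,1)$ and take $\delta$ so small that
\[
\kappa_0+\varepsilon_0\le\kappa,\qquad \kappa_0^{-1}-\varepsilon_0\ge\kappa^{-1}.
\]
Given an orbit $(\xi_t)$ in $\Lambda$, we say that an $F$-orbit $(w_t)$ is
\emph{confined on} $[t_1,t_2]$ if $w_t\in Q_{\xi_t}$ for $t_1\le t\le t_2$. We then
write $(S_t,U_t)$ for the coordinates of $w_t$.

\begin{lemma}\label{lem.bvp}
\begin{enumerate}[\rm(1)]
\item For any $S,U\in[-\delta,\delta]^2$ there is an orbit confined on $[t_1,t_2]$ with
$S_{t_1}=S$ and $U_{t_2}=U$.
\item The difference $\Delta_t=(\Delta S_t,\Delta U_t)$ of two orbits confined on
$[t_1,t_2]$ satisfies
\[
|\Delta_t|\le\max\bigl\{\kappa^{t-t_1}|\Delta S_{t_1}|,\ \kappa^{t_2-t}|\Delta U_{t_2}|\bigr\}
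\qquad(t_1\le t\le t_2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the product of the cubes $Q_{\xi_t}$, $t_1\le t\le t_2$, define a map by
$\tilde S_{t_1}=S$, $\tilde U_{t_2}=U$ and
\[
\tilde S_{t+1}=\lambda_{\xi_t}S_t+G^s_{\xi_t}(S_t,U_t),\qquad
\tilde U_t=\sigma_{\xi_t}^{-1}\bigl(U_{t+1}-G^u_{\xi_t}(S_t,U_t)\bigr)
\]
for $t_1\le t<t_2$. It sends the product into itself and is a $\kappa$-contraction in
the maximum norm. Its fixed point is the required orbit.

(2) For $t<t_2$ we always have $|\Delta S_{t+1}|\le\kappa|\Delta_t|$. If
$|\Delta S_t|\le|\Delta U_t|$, then also $|\Delta U_{t+1}|\ge\kappa^{-1}|\Delta U_t|$.
So the inequality $|\Delta S|\le|\Delta U|$ propagates forward in time. If it holds at
time $t$, we get $|\Delta_t|\le\kappa^{t_2-t}|\Delta U_{t_2}|$. If it fails at time $t$,
it fails throughout $[t_1,t]$, and we get $|\Delta_t|\le\kappa^{t-t_1}|\Delta S_{t_1}|$.
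\end{proof}

\subsection{Joining two tangencies}

\begin{lemma}[Connecting Lemma]\label{lem.connect}
There are constants $\gamma>0$ and $A\ge1$ with the following property for all large
integers $n$. Given any $v\in V^s$, $u\in V^u$ and $y\in\Lambda$, there exist an integer
$m\in[n,An]$ and a vector $w$, based at a point $x$, such that
\begin{enumerate}[\rm(1)]
\item $x,f^mx\in B$, and $f^tx\notin\overline B$ for $0<t<m$;
\item $\|w-v\|\le e^{-\gamma n}$ and $\|w'-u\|\le e^{-\gamma n}$, where
$w'=e^{\gamma n}\,Tf^m(w)$;
\item $|\det Df^m(x)|\le e^{-2\gamma n}$ in the coordinates of $B$;
\item for some $\tau\in[0,m-n]$, $d(f^{\tau+t}x,f^ty)\le e^{-\gamma n}$ for $0\le t<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\gamma$ by $\kappa=e^{-3\gamma}$. Let $-2\alpha<0$ be the mean of
$\log|\det Df|$ over the orbit of $p$, and let $C_0$ be the maximum of
$\bigl|\log|\det Df|\bigr|$ on $M$. Fix an integer $J$ with $\alpha J\ge6C_0+3\gamma$,
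and put $A=J+6$. Reduce $\delta$ so that each set $\pi(Q_\xi)$ misses $\overline B$ and
$\log|\det Df|$ oscillates by at most $\alpha$ on it. Choose $\varepsilon>0$ such that
every $Q_\xi$ contains all vectors $w$ with $d(\pi w,\xi)+|w|\le2\varepsilon$. Finally,
choose $k\ge1$ with $Re^{-k/R}\le\varepsilon$.

Let $b,a\in\Lambda$ be the points associated with $v,u$ by Lemma~\ref{lem.local}(1). By
(H4), some orbit segment $(\xi_t)_{0\le t\le m}$ in $\Lambda$ $\varepsilon$-shadows in
succession the four segments
\[
(f^tb)_{0\le t\le n},\qquad(f^ty)_{-n\le t\le2n},\qquad
(f^tp)_{0\le t\le Jn},\qquad(f^ta)_{-n\le t\le0},
\]
the first starting at time $0$ and the last ending at time $m$. For large $n$ we have
$n\le m\le(J+5)n+3T\le An$.

Put $\hat u=e^{-\gamma n}u$. By \eqref{eq.decay}, the orbit $(F^tv)$ is confined on
$[k,n]$, and $(F^{t-m}\hat u)$ is confined on $[m-n,m-k]$. The zero vectors along the
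second and third segments are confined on the corresponding time intervals.
Lemma~\ref{lem.bvp}(1) gives an orbit $(w_t)$, confined on $[k,m-k]$, which has the same
$S$-coordinate as $F^kv$ at time $k$ and the same $U$-coordinate as $F^{-k}\hat u$ at
time $m-k$. Put $w=w_0$.

Lemma~\ref{lem.bvp}(2), applied on $[k,n]$ and on $[m-n,m-k]$, shows that $w_k$ is within
$C\kappa^n$ of $F^kv$, and that $w_{m-k}$ is within $C\kappa^n$ of $F^{-k}\hat u$. Since
$k$ is fixed and $F^{\pm1}$ is Lipschitz on compact sets,
\begin{equation}\label{eq.ends}
\dist(w_t,F^tv)\le C\kappa^n,\qquad \dist(w_{m-t},F^{-t}\hat u)\le C\kappa^n
\qquad(0\le t\le k).
\end{equation}
The case $t=0$ gives $x,f^mx\in B$ and (2) for large $n$, because
$e^{\gamma n}\kappa^n=e^{-2\gamma n}$. For $0<t\le k$, the compact sets $f^t\pi(V^s)$ and
$f^{-t}\pi(V^u)$ miss $\overline B$. Together with \eqref{eq.ends} and the confinement
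on $[k,m-k]$, this gives (1).

Lemma~\ref{lem.bvp}(2), applied along the second segment, shows that the orbit of $x$ is
within $C\kappa^n$ of the orbit of $y$ during the middle third of that segment. This
gives (4). The third segment contributes at most $-\alpha Jn+C$ to
$\log|\det Df^m(x)|$, and the remaining iterates contribute at most $6C_0n$. Passing to
the coordinates of $B$ adds a constant. The total is at most $-3\gamma n+C$, which gives
(3).
\end{proof}

\section{Chains of tangencies}\label{sec.chain}

\subsection{Choice of constants}
Fix a finite atlas of relatively compact charts, one of which is the chart of $B$
restricted to $2B$. Since $H$ is $C^2$-bounded, the chain rule gives a constant
$L\ge\gamma$ with the following property. If $g=h_\varphi\circ f$ with $\varphi\in H$,
and if $n\ge1$ and $0\le t\le An$, then
\begin{equation}\label{eq.crude}
\text{the Lipschitz constant and the first two derivatives of $g^t$ are at most $e^{Ln}$.}
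\end{equation}
Choose $\beta>1$ and then an integer $N\ge2$ so that
\begin{equation}\label{eq.const}
6L(\beta-1)<\gamma,\qquad\gamma\beta^N>7L,
\end{equation}
and put
\[
n_i=\lceil\beta^i\rceil,\qquad\rho_i=e^{-Ln_i}.
\]
Note that $\gamma$, $A$ and $L$ were determined before $N$. Let $K_1,\dots,K_N$ and $H'$
be given by Corollary~\ref{cor.many}. Take smooth functions $\chi_1,\dots,\chi_N$ with
disjoint supports in $B$ such that $\chi_j=1$ near $K_j$. The indices of $K_j$ and
$\chi_j$ are read modulo $N$. Finally, fix a sequence $(y_i)$ in which every periodic
point of $\Lambda$ occurs infinitely often. From now on $C$ denotes constants
independent of $i$ and of the starting index $i_0$ below.

\subsection{The perturbation}

\begin{lemma}[Chain Lemma]\label{lem.chain}
There exist $\varphi\in H$ and $i_0$ with the following property. For each $i\ge i_0$
there are $m_i$, $w_i$, $w_i'$ as in Lemma~\ref{lem.connect}, for $n=n_i$, $y=y_i$ and
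some $v\in V^s$, $u\in V^u$, such that
\begin{equation}\label{eq.chain}
\|Th_\varphi(w_i')-w_{i+1}\|\le\rho_i^7 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varphi_*\in H'$ and let $i_0$ be large. Put $\varphi_{i_0-1}=\varphi_*$, take a
tangency $u_{i_0}$ of $\varphi_*$ based in $K_{i_0}$, and obtain $w_{i_0}$ from
Lemma~\ref{lem.connect} with $u=u_{i_0}$ and any $v\in V^s$.

Suppose that we have $\varphi_{i-1}\in H'$, a tangency $u_i$ of $\varphi_{i-1}$ based in
$K_i$, and $w_i$ with $\|w_i'-u_i\|\le e^{-\gamma n_i}$. By persistence, $\varphi_{i-1}$
also has a tangency $u_{i+1}$ based in $K_{i+1}$. Obtain $w_{i+1}$ from
Lemma~\ref{lem.connect} with $v=Th_{\varphi_{i-1}}(u_i)$ and $u=u_{i+1}$. Since $H$ is
$C^2$-bounded,
\[
\|Th_{\varphi_{i-1}}(w_i')-w_{i+1}\|\le Ce^{-\gamma n_i}.
\]
The length of $w_i'$ is bounded away from zero, and $\chi_i=1$ near its base point.
Hence there is an affine map $\ell_i:\R^2\to\R^2$, with coefficients at most
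$Ce^{-\gamma n_i}$, such that
\[
\varphi_i=\varphi_{i-1}+\chi_i\ell_i\qquad\text{satisfies}\qquad
Th_{\varphi_i}(w_i')=w_{i+1}.
\]
As $\chi_i$ vanishes near $K_{i+1}$, the vector $u_{i+1}$ is still a tangency of
$\varphi_i$.

The corrections $\chi_i\ell_i$ lie in a fixed finite-dimensional subspace of $\cE$, and
the sum of their norms is at most $Ce^{-\gamma n_{i_0}}$. So, if $i_0$ is large, every
$\varphi_i$ lies in $H'$, the induction continues, and $\varphi_i$ converges to some
$\varphi\in H'$. Near the base point of $w_i'$ we have
\[
\varphi-\varphi_i=\ell_{i+N}+\ell_{i+2N}+\cdots .
\]
The left side of \eqref{eq.chain} is therefore at most
$Ce^{-\gamma n_{i+N}}\le Ce^{-\gamma\beta^Nn_i}$. By \eqref{eq.const} this is at most
$\rho_i^7$ if $i_0$ is large.
\end{proof}

\section{Wandering domains with historic behavior}\label{sec.wd}

Let $g=h_\varphi\circ f\in\cO$, with $\varphi$ given by Lemma~\ref{lem.chain}. Since
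$g=f$ near $\Lambda$, the set $\Lambda$ is a basic set of $g$. Put $x_i=\pi w_i$. By
Lemma~\ref{lem.connect}(1), near $x_i$ we have
\begin{equation}\label{eq.gf}
g^t=f^t\quad(0\le t<m_i),\qquad g^{m_i}=h_\varphi\circ f^{m_i}.
\end{equation}

\subsection{A chain of rectangles}
Take orthonormal coordinates $(X,Y)$ on $B\subset\R^2$ with origin $x_i$ and with the
$X$-axis along $w_i$. In these coordinates define
\[
D_i=\{|X|<\rho_i^4,\ |Y|<\rho_i^6\}.
\]
For large $i$, the point $x_i$ is close to the compact set $\pi(V^s)$, so $D_i\subset B$.

\begin{lemma}[Trapping Lemma]\label{lem.trap}
For all large $i$, we have $g^{m_i}(D_i)\subset D_{i+1}$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_i$ and $\theta=e^{-\gamma n_i}$, so that $\rho\le\theta$. We use the
coordinates at $x_i$ in the source and those at $x_{i+1}$ in the target. By
\eqref{eq.gf},
\[
Tg^{m_i}(w_i)=\theta\,Th_\varphi(w_i').
\]
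The lengths of $w_i$ and $w_{i+1}$ are bounded above and away from zero. So
\eqref{eq.chain} shows that $g^{m_i}(x_i)$ is within $\rho^7$ of the origin, and that the
matrix $(a_{jk})=Dg^{m_i}(x_i)$ satisfies
\[
C^{-1}\theta\le|a_{11}|\le C\theta,\qquad|a_{21}|\le C\rho^7 .
\]
We also have $|a_{12}|\le C\rho^{-1}$ by \eqref{eq.crude}, and
$|\det(a_{jk})|\le C\theta^2$ by Lemma~\ref{lem.connect}(3). Hence
\[
|a_{22}|=\frac{|\det(a_{jk})+a_{12}a_{21}|}{|a_{11}|}\le C\,\frac{\theta^2+\rho^6}{\theta}\le C\theta .
\]

By \eqref{eq.crude}, $g^{m_i}(D_i)$ lies within $C\rho^3$ of $x_{i+1}$, hence in $B$, and
the remainder in the first order Taylor formula for $g^{m_i}$ on $D_i$ is at most
$C\rho^{-1}\rho^8=C\rho^7$. The image $(X',Y')$ of a point of $D_i$ therefore satisfies
\begin{align*}
|X'|&\le C\bigl(\theta\rho^4+\rho^{-1}\rho^6+\rho^7\bigr)\le C\theta\rho^4,\\
|Y'|&\le C\bigl(\rho^7\rho^4+\theta\rho^6+\rho^7\bigr)\le C\theta\rho^6 .
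\end{align*}
Since $n_{i+1}-n_i\le(\beta-1)n_i+1$, the first inequality of \eqref{eq.const} gives
\[
\theta\,(\rho_i/\rho_{i+1})^6\le Ce^{(6L(\beta-1)-\gamma)n_i}\longrightarrow0 .
\]
Thus $|X'|<\rho_{i+1}^4$ and $|Y'|<\rho_{i+1}^6$ for large $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Fix $i_1$ such that Lemma~\ref{lem.trap} holds for $i\ge i_1$. Put $D=D_{i_1}$ and
$t_i=\sum_{i_1\le j<i}m_j$. Then $g^{t_i}(D)\subset D_i$. By \eqref{eq.crude}, for
$0\le t\le m_i$ the set $g^{t_i+t}(D)$ lies within $C\rho_i^3$ of $g^t(x_i)$. In
particular
\begin{equation}\label{eq.diam}
\diam g^t(D)\longrightarrow0\qquad(t\to\infty).
\end{equation}
Let $z\in D$, and put $s_i=t_i+\tau_i$ with $\tau_i$ given by
Lemma~\ref{lem.connect}(4). Using \eqref{eq.gf} and the geometric growth of $n_i$, we get
\begin{equation}\label{eq.window}
\max_{0\le t<n_i}d(g^{s_i+t}z,\,g^ty_i)\longrightarrow0\quad(i\to\infty),
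\qquad s_i+n_i\le t_{i+1}\le Cn_i .
\end{equation}

\emph{The limit set.} By \eqref{eq.window} and the choice of $(y_i)$, the closed set
$\omega(z,g)$ contains every periodic point of $\Lambda$. Hence it contains $\Lambda$,
which is not a single periodic orbit. This proves (1).

\emph{The domain wanders.} If two of the sets $g^t(D)$ meet, then there are $q\ge1$ and
$z\in D$ with $g^qz\in D$. By \eqref{eq.diam}, $d(g^tz,g^{t+q}z)\to0$, so $g^q$ is the
identity on $\omega(z,g)\supset\Lambda$. By transitivity $\Lambda$ is then a single
periodic orbit, a contradiction. Thus $D$ is a wandering domain, and it is contracting by
\eqref{eq.diam}.

\emph{Historic behavior.} Suppose that the averages along the orbit of some $z\in D$
converge to a measure $\mu$. For a continuous function $\psi$ we then have
$\sum_{k<t}\psi(g^kz)=t\int\psi\,d\mu+o(t)$. Since $s_i+n_i\le Cn_i$, subtracting two
such sums gives
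\[
\frac1{n_i}\sum_{t=0}^{n_i-1}\psi(g^{s_i+t}z)\longrightarrow\int\psi\,d\mu .
\]
Let $y\in\Lambda$ be periodic. Along the indices $i$ with $y_i=y$, the left side tends by
\eqref{eq.window} to the mean of $\psi$ over the orbit of $y$. So $\mu$ is the uniform
measure on the orbit of $y$, for every periodic $y\in\Lambda$. This is impossible,
because $\Lambda$ contains at least two periodic orbits. This proves (2).

Since $g$ lies in $\cO$, an arbitrary non-empty open subset of $\cN$, the proof is
complete. \qed

\end{document}
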